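\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Vb}{\overline V}

\title{\textbf{When Can Expectations Overturn a Conformity Trap?\\ An Exact Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
\noindent When members of a group revise a practice at staggered dates, one inherited stock of that practice
may lead either to recovery or to a conformity trap, depending on what they expect. \citet{GS} shows that a
band of such stocks exists when the roots at the unstable culture are complex. We give the necessary and
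sufficient condition. The band opens when the discount factor passes a critical value, which is always below
one and is given by two dual min--max formulas in the primitives. No smoothness is needed away from the
critical value itself. When the outer cultures are transverse, the boundaries of the band are given exactly
by a one-parameter recursion. Patience always moves them weakly apart. Complex roots turn out not to be
necessary: we find the weakest sufficient condition that uses only the static map and the revision
primitives, and show that no condition of that kind can rule the band out. Near the onset of coexistence the
critical value has a closed form, exact or to leading order. There, complex roots are necessary if neither
outer culture is twice as far from the unstable one as the other, and unnecessary if one is more than twice
as far.
\end{abstract}

\noindent\textit{Keywords:} history versus expectations, conformity, perfect-foresight dynamics, monotone
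methods, min--max duality.\quad\textit{JEL:} C62, C73, D84, Z13.

\section{Introduction}

\begin{flushright}
\small\textit{``They can, because they think they can.''}\\
\footnotesize --- Virgil, \textit{Aeneid} V.231
\end{flushright}

A practice that is stigmatized when rare may be safe when common. Someone who takes it up today, and will
keep it for years, therefore cares about how many others will follow. A group with few practitioners can then
recover simply because its members expect it to, and a group with many can decline for the same reason.
Whether this can happen decides what a reformer has to change. If it cannot, only the inherited stock matters.
If it can, so do beliefs.

\citet{GS}, henceforth GS, studies this question for the practice of independent judgment. The model has three
stationary cultures: a conformity trap, a questioning culture, and an unstable culture between them. Theorem~3
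of GS classifies inherited stocks by two cutoffs, on the assumption that recovery is assured from some stock.
Theorem~4 of GS shows that a \emph{focus condition}, complex roots at the unstable culture, opens a band of
stocks from which both outer cultures can be reached. The condition is only sufficient, and the cutoffs are
enclosed numerically. GS also leaves open what happens at the cutoffs, whether paths converge, and whether
patience always widens the band.

This paper answers that the band is governed by a single critical level of patience, which is a global
property of the economy. The focus condition is what one obtains by linearizing the formula for that level.

There are two contributions. The first is the exact criterion. Theorem~\ref{thm:class} classifies inherited
stocks, the cutoffs included, without assuming that recovery is ever assured. Theorem~\ref{thm:main}, the main
result, computes the patience needed to recover from a given stock in two ways: as a minimum over plans of
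recovery, and as a maximum over ceilings on what members could believe. The two values coincide. This gives a
necessary and sufficient condition for the band. The theorem also gives a formula for its boundaries.
Theorem~\ref{thm:patience} shows that patience always widens the band.

The second contribution is to determine what the focus condition gets right. Theorem~\ref{thm:slope} discards
half of it and gives a converse under concavity. Theorem~\ref{thm:static} shows that the resulting test is the
best possible among those that use only the static map and the revision primitives. Theorem~\ref{thm:cusp}
evaluates the critical patience near the onset of coexistence. It shows that, within the logit--proportional
benchmark of GS, the focus condition is necessary for some parameters and not for others, and it locates the
dividing line.

\medskip

The question is due to \citet{Krugman} and \citet{Matsuyama}. Overlaps are known explicitly in continuous-time
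models with linear payoffs \citep{FB,MM,BW}. That a global connection between steady states, rather than local
roots, can decide the outcome is familiar from the phase-plane analysis of \citet{Matsuyama} and from work on
indifference points in optimal control \citep{Wagener,MW,KW}. That work on control compares optimal paths,
whereas here every equilibrium counts. We use the order methods of \citet{OTH} and GS. Our results for very
patient members adapt the potential argument of \citet{HS}; see also \citet{Oyama}.

The form of the criterion is borrowed from the theory of fronts invading an unstable state. The discount rate
plays the part of the wave speed. Theorem~\ref{thm:slope}(ii) is the counterpart of the condition of
\citet{KPP}, and the min--max formula is modeled on \citet{HR}. The number two in Theorem~\ref{thm:cusp} is
their threshold for a cubic reaction term. The use of a steep subsolution to show that linearization fails
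also comes from that literature \citep{LMN,EO}. Those theorems do not apply here. Time is discrete, the
unknown passes through two nonlinearities, neither need be differentiable, and the extremal law of motion may
jump.

Section~\ref{sec:env} sets out the environment and Section~\ref{sec:exact} gives the criterion.
Sections~\ref{sec:static} and~\ref{sec:cusp} compare it with the focus condition. Section~\ref{sec:example}
treats non-convergent paths and the worked example of GS. Proofs are in the appendices.

\section{The environment}\label{sec:env}

\subsection{Stocks, returns, and revision}

A mass $J\in[0,1]$ of members maintains independent judgment. The return to doing so is $R(J)$, and the cost
has distribution function $H$. GS derives $R$, written there as $\widehat R$, from the sanctions of a Bayesian
audience. Only the reduced form matters below. Let $Q:=H^{-1}$ and let $\Psi:=H\circ R$ be the \emph{static
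map}. Its fixed points are the \emph{cultures}. We maintain the three-culture configuration of GS.

\begin{assumption}\label{ass}
$R:[0,1]\to\mathbb R$ is continuous and nondecreasing, and $H:\mathbb R\to(0,1)$ is an increasing bijection.
There are exactly three cultures $J_\ell<J_i<J_h$, and $\Psi(J)-J$ has signs $+,-,+,-$ on the intervals they
delimit.
\end{assumption}

A culture $J$ is \emph{transverse} if $R$ is $C^1$ near $J$, $H$ is $C^1$ near $R(J)$, and $\Psi'(J)\ne1$.
Transversality is assumed only where stated. We write $m_i:=\Psi'(J_i)$ when this derivative exists.

Each period a share $\delta\in(0,1)$ of members revises. The discount factor is $\beta\in(0,1)$. Put
$d:=1-\delta$ and $\lambda:=\beta d$. A sequence $\mathbf x=(x_t)_{t\ge0}$ in $[0,1]$ induces the values
\begin{equation}\label{eq:V}
 V_t(\mathbf x):=(1-\lambda)\sum_{n\ge0}\lambda^nR(x_{t+n})
 =R(x_t)+\sum_{n\ge1}\lambda^n\bigl[R(x_{t+n})-R(x_{t+n-1})\bigr],
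\end{equation}
so that $V_t=(1-\lambda)R(x_t)+\lambda V_{t+1}$. The sequence is a perfect-foresight \emph{path} from $x_0$ if
\begin{equation}\label{eq:law}
 x_{t+1}=dx_t+\delta H\bigl(V_{t+1}(\mathbf x)\bigr)\qquad(t\ge0).
\end{equation}
It is a \emph{subsolution} if \eqref{eq:law} holds with $\le$ in place of equality.

The right side of \eqref{eq:law} is isotone in $\mathbf x$. By Tarski's theorem there are a least and a
greatest path from each stock $j$ (GS, Theorem~3), and \emph{the greatest path from $j$ dominates every
subsolution with $x_0\le j$}. By dominated convergence, pointwise limits of paths are paths, also when $R$
varies and converges uniformly. The limit of a convergent path is a culture.

\subsection{Reachable cultures and the band}

Let $\A_h$ be the set of stocks from which some path converges to $J_h$; from these we say that
\emph{recovery is possible}. Define $\A_\ell$ likewise with $J_\ell$. The \emph{band} and the \emph{cutoffs}
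are
\[
 \B:=\A_h\cap\A_\ell,\qquad J_-:=\inf\A_h,\qquad J_+:=\sup\A_\ell .
\]
Replacing $J$ by $1-J$, $R(J)$ by $-R(1-J)$, and $H(v)$ by $1-H(-v)$ preserves Assumption~\ref{ass}, maps paths
to paths, and exchanges the two outer cultures. Every statement about $\A_h$ thus has a \emph{mirror image}
about $\A_\ell$, which we use without separate proof.

The focus condition of GS can be written as
\begin{equation}\label{eq:focus}
 m^*(\beta):=\frac{(1-d\sqrt\beta)^2}{\delta(1-\beta d)}\;<\;m_i\;<\;\frac{(1+d\sqrt\beta)^2}{\delta(1-\beta d)} .
\end{equation}
The function $m^*$ decreases strictly from $1/\delta$ to $1$ on $(0,1)$. For $m\ge1$, we have $m>m^*(\beta)$
exactly when $\beta$ exceeds
\begin{equation}\label{eq:betaF}
 \beta^F(m):=\left(\max\left\{0,\frac{1-\delta\sqrt{m(m-1)/d}}{d+\delta m}\right\}\right)^2 .
\end{equation}

\section{When the expectation band opens}\label{sec:exact}

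\subsection{Inherited stocks and their destinations}

\begin{theorem}[Classification of inherited stocks]\label{thm:class}
The least and greatest paths from every stock are monotone in time and converge.
\begin{enumerate}
\item[(i)] Either $\A_h=[0,1]$ or $J_\ell\le J_-\le J_i$. In the second case $\A_h=(J_-,1]$ if $J_-$ is a
culture, and $\A_h=[J_-,1]$ otherwise.
\item[(ii)] The band is nonempty if and only if $J_-<J_i$ or $J_+>J_i$, and it then contains an interval. If
it is empty, the only path from $J_i$ is constant.
\item[(iii)] Let $J_i$ be transverse and $j\ne J_i$. If $j\notin\A_h$, every path from $j$ converges to
$J_\ell$. If $j\notin\A_\ell$, every path from $j$ converges to $J_h$.
\end{enumerate}
\end{theorem}

Under part~(iii), $J_-$ and $J_+$ are the cutoffs $J_-^{RE}$ and $J_+^{RE}$ of GS whenever the latter are
defined. The hypothesis of GS that recovery is assured from some stock fails exactly when $J_h\in\A_\ell$. By
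part~(ii), the existence of the band comes down to one question: can a group that starts exactly at $J_i$
leave it?

\subsection{The exact criterion}

Fix $j\in[J_\ell,J_i]$. One can argue for recovery from $j$ by proposing a timetable, and against it by
proposing a ceiling on the value members may expect at each stock.

\begin{definition}[Plans and barriers]
A \emph{plan} from $j$ is a strictly increasing sequence with $x_0=j$ and $x_t\to J_h$ whose cost cutoffs
$v_t:=Q\bigl((x_t-dx_{t-1})/\delta\bigr)$ are well defined and satisfy $R(x_t)\le v_t\le v_{t+1}$ for $t\ge1$.

A \emph{barrier} at $j$ is a nondecreasing function $W\ge R$ on $[j,J_h]$ with $W(j)=R(j)$ that equals
$R(J_h)$ on some interval $[J_h-\epsilon,J_h]$, $\epsilon>0$. A \emph{step} of $W$ is a pair
$j\le x<y\le J_h$ with $y\le dx+\delta H(W(y))$.
\end{definition}

Neither object involves $\beta$ or the solution of \eqref{eq:law}. In \eqref{eq:minmax} below, ratios with a
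zero denominator are omitted. The others lie in $[0,1]$, so an empty supremum is $0$ and an empty infimum
is~$1$.

For the cutoffs we also need a backward recursion. Extend $R$ by constants outside $[0,1]$. Given $M$, set
$X_0=M$, $U_0=R(M)$, and
\begin{equation}\label{eq:back}
 X_{n+1}=\frac{X_n-\delta H(U_n)}{d},\qquad U_{n+1}=(1-\lambda)R(X_{n+1})+\lambda U_n .
\end{equation}

\begin{theorem}[Exact criterion for the band]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Duality.)} For every $j\in[J_\ell,J_i]$,
\begin{equation}\label{eq:minmax}
 \Lambda(j):=\inf_{\text{plans}}\ \sup_{t\ge1}\ \frac{v_t-R(x_t)}{v_{t+1}-R(x_t)}
 \;=\;\sup_{\text{barriers}}\ \inf_{\text{steps}}\ \frac{W(x)-R(x)}{W(y)-R(x)} .
\end{equation}
Recovery from $j$ is possible if $\lambda>\Lambda(j)$ and impossible if $\lambda<\Lambda(j)$.
\item[(ii)] \emph{(Critical patience.)} Let $\beta^\uparrow:=\Lambda(J_i)/d$ and let $\beta^\downarrow$ be its
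mirror image. Both are below one. If $\beta>\beta^\uparrow$ then $J_-<J_i$. If $\beta<\beta^\uparrow$, or if
$\beta=\beta^\uparrow$ and $J_h$ is transverse, then $J_-=J_i$. In particular, with transverse outer cultures,
\[
 \B\ne\emptyset\quad\Longleftrightarrow\quad\beta>\beta^*:=\min\{\beta^\uparrow,\beta^\downarrow\}.
\]
\item[(iii)] \emph{(The cutoff.)} If $J_h$ is transverse, then
\[
 J_-=\max\Bigl\{0,\ \inf_{J_i<M<J_h}\ \inf_{n\ge0}X_n(M)\Bigr\}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. On the left of \eqref{eq:minmax}, the numerator is the current loss
of the marginal member at date $t$. The ratio is the weight she must put on the future to accept that loss,
and a plan is only as good as its most demanding date. On the right, the ratio is the largest weight on the
future at which the ceiling is self-enforcing. Any plan bounds $\Lambda(j)$ from above and any barrier bounds
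it from below. The content of part~(i) is that no gap remains.

GS uses the recursion \eqref{eq:back} to build particular recovering paths. Part~(iii) says that it misses no
stock above the cutoff. The band extends below $J_i$ if and only if one of these orbits crosses $J_i$, whether
or not it spirals. The mirror image of part~(i), applied at $J_h$, gives the patience beyond which recovery is
never assured.

\subsection{Patience}

GS finds numerically that the band is wider at $\beta=0.95$ than at $\beta=0.92$ in one example. The direction
is general.

\begin{theorem}[Patience widens the band]\label{thm:patience}
\leavevmode
\begin{enumerate}
\item[(i)] The sets $\A_h$ and $\A_\ell$ grow weakly with $\beta$. If $R$ is strictly increasing and
$J_\ell<J_-<J_i$, any increase in $\beta$ strictly lowers $J_-$.
\item[(ii)] If $\int_{J_\ell}^{J_h}(R-Q)>0$, then $\A_h=[0,1]$ for all $\beta$ close to one. If the integral is
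negative, then $\A_\ell=[0,1]$ for all such $\beta$.
\end{enumerate}
\end{theorem}

The durations in Theorem~5 of GS are nondecreasing functions of the cutoffs. Where they are defined and $J_i$
is transverse, patience therefore weakly shortens the support needed to make recovery possible, and weakly
lengthens the support needed to guarantee it.

\section{What the static map reveals}\label{sec:static}

\subsection{Slope tests}

Let $R^{\mathrm{cav}}$ be the least concave majorant of $R$ on $[J_i,J_h]$.

\begin{theorem}[Slope tests for opening and closing the band]\label{thm:slope}
\leavevmode
\begin{enumerate}
\item[(i)] $J_-<J_i$ if $R$ and $H$ have finite right derivatives at $J_i$ and $R(J_i)$ whose product exceeds
$m^*(\beta)$. The same holds if $\Psi(J)-J_i\ge(J-J_i)/\delta$ for some $J>J_i$.
\item[(ii)] $J_-=J_i$ if $H(R^{\mathrm{cav}}(J))-J_i\le m^*(\beta)(J-J_i)$ for all $J\in[J_i,J_h]$.
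\end{enumerate}
In particular, if $J_i$ is transverse and both $R$ and $\Psi$ are concave on $[J_i,J_h]$, then $J_-<J_i$ if
and only if $m_i>m^*(\beta)$.
\end{theorem}

Part~(i) and its mirror image contain Theorem~4 of GS. They drop the upper bound in \eqref{eq:focus}, so the
band stays open when the roots turn real and negative, and they allow a kink at $J_i$. The second test in~(i)
requires no patience at all: one revising cohort is large enough to justify its own choice.

\subsection{The limits of static information}

An attraction of the focus condition is that it uses only $\Psi$, $\beta$, and $\delta$. How much can any such
condition deliver? Call $(H,R)$ a \emph{representation} of $\Psi$ if it satisfies Assumption~\ref{ass}, $H$ has
a continuous positive density, and $H\circ R=\Psi$. Each representation is an economy of GS with a constant
enactment sanction and a suitable nonincreasing formation sanction, after shifting costs and returns by a
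common constant.

\begin{theorem}[The best static test]\label{thm:static}
Fix $\beta$, $\delta$, and a nondecreasing $C^2$ map $\Psi:[0,1]\to(0,1)$ with the fixed points and signs of
Assumption~\ref{ass}.
\begin{enumerate}
\item[(i)] Every representation of $\Psi$ has a nonempty band if and only if
\begin{equation}\label{eq:static}
 m_i>m^*(\beta)\qquad\text{or}\qquad\frac{\Psi(J)-J_i}{J-J_i}\ge\frac1\delta\ \text{ for some }J\ne J_i .
\end{equation}
\item[(ii)] Some representation of $\Psi$ has $J_-<J_i<J_+$.
\end{enumerate}
\end{theorem}

When \eqref{eq:static} fails, two economies with the same static map and the same revision primitives can
differ in whether expectations matter. Members average future returns before comparing them with costs, and
$\Psi$ does not record how they do so. An exact criterion must therefore use $H$ and $R$ separately, as
\eqref{eq:minmax} does.

\section{A sharp characterization near the onset of coexistence}\label{sec:cusp}

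When the three cultures are close together, the critical patience can be evaluated. It depends on the
asymmetry
\[
 \xi:=\frac{J_h-J_i}{J_i-J_\ell}.
\]

\begin{theorem}[The two-to-one rule]\label{thm:cusp}
Fix $\delta$ and take a sequence of economies, indexed by $n$, whose three cultures converge to one point
$J^\circ\in(0,1)$. Suppose that $R_n$ and $Q_n$ converge in $C^4$ near $J^\circ$ to limits with
$Q'(J^\circ)>0$ and $(R-Q)'''(J^\circ)<0$, and that $\xi_n\to\xi\in(0,\infty)$. Write
$\beta_n^F:=\beta^F(m_{i,n})$. If $\xi<2$, then $\beta_n^\uparrow=\beta_n^F$ for all large $n$. If $\xi\ge2$,
then
\[
 \frac{1-\beta_n^\uparrow}{1-\beta_n^F}\longrightarrow\frac{2+\xi}{2\sqrt{2\xi}} .
\]
The same holds for $\beta_n^\downarrow$ with $1/\xi$ in place of $\xi$. Hence, for large $n$, the focus
condition is necessary and sufficient for a nonempty band if $\frac12<\xi<2$, and is not necessary if $\xi>2$
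or $\xi<\frac12$.
\end{theorem}

A distant questioning culture offers a prize that the slope at $J_i$ does not register. The limit is unbounded
in $\xi$, so the focus condition can understate the admissible discounting by any factor.

\paragraph{The logit--proportional benchmark.} Every value of $\xi$ occurs in the benchmark of GS. There
\[
 Q(J)=\mu_k+\varsigma\log\frac J{1-J},\qquad R(J)=B_0-\kappa\Bigl(\frac r{r+J}-\bar q_f\Bigr),
\]
where $\kappa>0$ is proportional to formation pressure. Thus
\[
 (R-Q)'(J)=\frac{\kappa rJ(1-J)-\varsigma(r+J)^2}{(r+J)^2J(1-J)} .
\]
The numerator is a strictly concave quadratic. At $\kappa=4\varsigma(1+r)$ it has the double root
$J^\circ=r/(1+2r)$, so $(R-Q)'''(J^\circ)<0$. For slightly larger $\kappa$ there is an interval of values of
$\mu_k$ with three cultures, all near $J^\circ$. Across that interval $\xi$ varies continuously between $0$ and
$\infty$. Letting $\kappa\downarrow4\varsigma(1+r)$ at fixed $\xi$ gives a sequence to which
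Theorem~\ref{thm:cusp} applies.

\section{Non-convergent paths and the worked example}\label{sec:example}

When $J_i$ is transverse, Theorem~\ref{thm:class} shows that a path can fail to converge only if the band is
nonempty and the path stays in $[J_-,J_+]$ forever. Such paths exist. Let $R(J)=J-\frac12$ and let $H$ be a
centered logistic distribution with $H'(0)>(1+d)(1+\lambda)/[\delta(1-\lambda)]$. Then
\[
 (1+d)u=\delta\Bigl[H\Bigl(\tfrac{1-\lambda}{1+\lambda}u\Bigr)-\tfrac12\Bigr]
\]
has a root $u\in(0,\frac12)$, and $x_t=\frac12+(-1)^tu$ is a path. A bound on slopes excludes this. The result
is a discrete-time relative of the Lyapunov theorem of \citet{Hofer} for potential mean-field games, and its
proof uses multipliers in the manner of \citet{ZF}.

\begin{proposition}[Convergence of all paths]\label{prop:conv}
Let $R$ and $H$ have Lipschitz constants $L_R$ and $L_H$. Suppose $\varepsilon:=1-\lambda-\delta/d\ge0$ and
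\begin{equation}\label{eq:gain}
 L_RL_H<\frac{\lambda}{1-\lambda}\Bigl[\frac\delta d+\varepsilon\,\frac{1+d}{\delta}\Bigr].
\end{equation}
Then every path converges to a culture.
\end{proposition}

\paragraph{The fully coupled example.} The example of GS has $\delta=0.05$ and $\beta=0.95$, so
$\varepsilon>0$ and the right side of \eqref{eq:gain} exceeds $16.6$. Its logistic scale is $0.115$, so
$L_H<2.18$. In the notation of GS, the formula for the slope of the return (Online Appendix OA.13) and the
certified bound $\mathcal C_a<\frac14$ (OA.11) give
\[
 L_R\le(1-p)\phi\frac{\kappa_f}{\nu_f}+\frac{p\psi\kappa_a}{\nu_a(1-\mathcal C_a)}
 \le0.9\cdot0.44\cdot\frac{1.62}{0.25}+0.1\cdot\frac{2.32}{0.33}\cdot\frac43<3.51 .
\]
Hence $L_RL_H<7.7$, and every path of the example converges. The certified slope $m_i=1.4993\ldots$ gives
$\beta^F(m_i)<0.87$. By Theorems~\ref{thm:slope} and~\ref{thm:patience}, the band extends to both sides of
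$J_i$ for every $\beta\ge0.87$, and it widens as $\beta$ rises.

\section{Conclusion}

Expectations can overturn history once members pass a critical level of patience, and every three-culture
economy has such a level below one. Complex roots give an upper bound on it. The bound is exact under
concavity, and near a roughly symmetric onset of coexistence. Elsewhere it can be far from exact, and the
static map cannot tell the cases apart.

Three limits should be noted. In general the critical value is a variational formula rather than a closed
form. Without transversality we do not decide whether the band is open exactly at that value. And we do not
claim that the bound \eqref{eq:gain} is sharp.

\appendix
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\section{Extremal paths}\label{app:class}

\emph{Roadmap.} This appendix proves Theorem~\ref{thm:class}. Appendix~\ref{app:main} proves
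Theorems~\ref{thm:main} and~\ref{thm:patience}, Appendix~\ref{app:slope} proves
Theorems~\ref{thm:slope}--\ref{thm:cusp}, and Appendix~\ref{app:conv} proves Proposition~\ref{prop:conv}.

Throughout, $c:=J_i$. Let $g(j)$ be the date-$1$ stock on the greatest path from $j$, and let $\Vb(j)$ be the
date-$0$ value of that path. Equations \eqref{eq:V}--\eqref{eq:law} make sense for every $\lambda\in(0,1)$, and
the next lemma holds on that whole range. We write $\A_h(\lambda)$ and $V_t^\lambda$ when $\lambda$ varies. The
shifting argument in part~(a) also appears in the finite certificate of GS (OA.11).

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] $g$ and $\Vb$ are nondecreasing and $g$ is right-continuous. The greatest path from $j$ is
$(g^t(j))_{t\ge0}$. It is monotone and converges to a culture.
\item[(b)] $\A_h$ is an upper set containing $(c,1]$. It contains $j$ if and only if some subsolution from $j$
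exceeds $c$ at some date. For $j\in\A_h$ with $j<J_h$, the greatest path increases strictly to $J_h$. If
$c\notin\A_h$, then $g(c)=c$.
\item[(c)] If $j\in\{J_\ell,c\}$ belongs to $\A_h$, so does some $j'<j$.
\item[(d)] $\A_h(\lambda)\subseteq\A_h(\lambda')$ for $\lambda<\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Greatest paths are nondecreasing in $j$, hence so are $g$ and $\Vb$. If $j_n\downarrow j$, the greatest
paths from $j_n$ decrease to a path from $j$ that dominates the greatest one and so equals it. This gives
right-continuity. The tail of the greatest path from $j$ is a path from $g(j)$, so it lies below the greatest
path from $g(j)$. Placing $j$ in front of the latter gives a subsolution from $j$, so the two coincide. Finally,
an orbit of a nondecreasing map is monotone.

(b) By (a), $j\in\A_h$ if and only if the greatest path from $j$ converges to $J_h$. So $\A_h$ is an upper set.
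If $\Psi(j)\ge j$, the constant sequence $j$ is a subsolution and $g(j)\ge j$. For $j\in(c,J_h)$ the greatest
path is then nondecreasing, and its limit must be $J_h$. Thus $(c,1]\subseteq\A_h$. The subsolution test
follows from domination and (a), and it shows that $g(c)=c$ when $c\notin\A_h$.

The greatest path from $J_h$ is monotone with limit $J_h$, hence constant. So $H(V_t)\le J_h$ on every path
from $j<J_h$, and such a path stays strictly below $J_h$. If the greatest one converges to $J_h$, it is
nondecreasing. It cannot pause, because an orbit that pauses is constant from then on.

(c) The greatest path from $j$ increases to $J_h$, and $R(J_h)>R(j)$. So $\Vb(j)>R(j)$, which gives
$j<dj+\delta H(\Vb(j))$. For $j'$ slightly below $j$, the sequence $(j',j,g(j),\dots)$ is a subsolution.

(d) Along an increasing sequence, $V_t^\lambda$ is nondecreasing in $\lambda$ by \eqref{eq:V}. An increasing
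path for $\lambda$ is therefore a subsolution for $\lambda'$. Apply (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Monotonicity and convergence follow from Lemma~\ref{lem:basic}(a) and its mirror image.

(i) By part~(b) of the lemma, $J_-\le c$. If $J_-<J_\ell$, every greatest path eventually exceeds $J_-$, so
$\A_h=[0,1]$. If $J_-$ is a culture, then $J_-\notin\A_h$ by part~(c). Suppose $J_\ell<J_-<c$. Then $g(j)>j$
for $j$ just above $J_-$, so $g(J_-)\ge J_-$ by right-continuity. Equality would make $J_-$ a culture. Hence
$g(J_-)\in\A_h$, and so $J_-\in\A_h$.

(ii) Since $[0,c)\subseteq\A_\ell$, the inequality $J_-<c$ gives $(J_-,c)\subseteq\B$. The case $J_+>c$ is
symmetric. If $J_-=c=J_+$, then $\A_h=(c,1]$ and $\A_\ell=[0,c)$ by~(i). Both extremal paths from $c$ are then
constant.

(iii) Let $j\notin\A_h$ and $j\ne c$, so that $j<c$. If the greatest path converges to $J_\ell$, so does the
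least, and so does every path between them. It remains to exclude that the greatest path increases to $c$.

Suppose it does, and put $u_t=c-x_t$. Since $V_t\le R(c)$, we have $u_{t+1}\ge du_t>0$. Fix $m\in(1,m_i)$. For
all large $t$,
\[
 u_{t+1}\ge du_t+\delta m(1-\lambda)\sum_{n\ge0}\lambda^nu_{t+1+n}.
\]
Let $\mu\in[d,1]$ be the infimum of $u_{t+1}/u_t$ over these $t$. The sum is at least $u_{t+1}/(1-\lambda\mu)$.
Dividing by $u_{t+1}$ and taking the supremum of $u_t/u_{t+1}$ gives
\[
 \delta m(1-\lambda)\le(1-d/\mu)(1-\lambda\mu).
\]
The right side has derivative $d/\mu^2-\lambda>0$ on $(0,1]$ and equals $\delta(1-\lambda)$ at $\mu=1$. This
contradicts $m>1$.
\end{proof}

\section{Proofs of the exact criterion}\label{app:main}

We need three lemmas. The first is the key to the absence of a duality gap. It shows that a small loss of
patience outweighs a small improvement of returns near $J_h$.

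\begin{lemma}[Flattening the return]\label{lem:flat}
Let $j\in[J_\ell,c]$, $0<\lambda<\lambda'<1$, and $j\notin\A_h(\lambda')$. There is a continuous nondecreasing
$\widetilde R\ge R$, equal to $R$ outside $(c,J_h)$ and constant on a left neighborhood of $J_h$, for which
recovery from $j$ is impossible at $\lambda$.
\end{lemma}

\begin{proof}
If $R$ is constant on a left neighborhood of $J_h$, take $\widetilde R=R$ and use Lemma~\ref{lem:basic}(d).
Otherwise $R(y)<R(J_h)$ for all $y<J_h$. Fix $M\in(c,J_h)$. For $0<2\epsilon<J_h-M$, set
\[
 R_\epsilon(y)=R\bigl(\min\{J_h,\,2y-J_h+2\epsilon\}\bigr)\quad\text{on }[J_h-2\epsilon,J_h],
\]
and $R_\epsilon=R$ elsewhere. Each $R_\epsilon$ satisfies Assumption~\ref{ass} with the same cultures, and
$R_\epsilon\to R$ uniformly.

Suppose that no $R_\epsilon$ has the required property. Then for each $\epsilon$ there is a path
$\mathbf x^\epsilon$ of the economy $(R_\epsilon,\lambda)$ increasing from $j$ to $J_h$. Let $V_t^\epsilon$ be
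its values, and let $T=T_\epsilon\ge1$ be its first date above $M$. Along a subsequence $\epsilon\to0$, the
shifted paths $(x^\epsilon_{T+n})_{n\ge-1}$ converge to a nondecreasing path $(y_n)_{n\ge-1}$ of $(R,\lambda)$.
We have $M\le y_0\le dM+\delta J_h<J_h$, so $y_n\to J_h$ and $R(y_0)<R(J_h)$. By \eqref{eq:V},
\[
 V_0^{\lambda'}(\mathbf y)>V_0^{\lambda}(\mathbf y)=\lim V_T^\epsilon .
\]

Paste the two sequences: $\mathbf z=(x_0^\epsilon,\dots,x_{T-1}^\epsilon,y_0,y_1,\dots)$. We claim that for
small $\epsilon$ it is a subsolution of $(R,\lambda')$. For the stocks after date $T$ this follows from
$V_n^{\lambda'}(\mathbf y)\ge V_n^\lambda(\mathbf y)$. For the stock at date $T$ it follows from
\[
 dx^\epsilon_{T-1}+\delta H\bigl(V_0^{\lambda'}(\mathbf y)\bigr)\longrightarrow
 dy_{-1}+\delta H\bigl(V_0^{\lambda'}(\mathbf y)\bigr)>y_0 .
\]
For $t<T$ we have $R_\epsilon(x_t^\epsilon)=R(x_t^\epsilon)\le V_{t+1}^\epsilon$. Backward induction from
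$V_T^{\lambda'}(\mathbf z)\ge V_T^\epsilon$ then gives
\[
 V_t^{\lambda'}(\mathbf z)\ge(1-\lambda')R(x_t^\epsilon)+\lambda'V_{t+1}^\epsilon\ge V_t^\epsilon ,
\]
which proves the claim. Hence $j\in\A_h(\lambda')$, a contradiction.
\end{proof}

\begin{lemma}[Area test]\label{lem:area}
Let $j\in\{J_\ell,c\}$ and $\theta:=\delta/(1-\lambda)$, with $\lambda=\beta d$. If
\[
 \int_j^{J_h}\bigl[R(j+\theta(s-j))-Q(s)\bigr]\,ds>0,
\]
then $g(j)>j$.
\end{lemma}

\begin{proof}
Let $P(x)=\int_j^xR$ and $C(b)=\int_j^bQ$. For inflows $\mathbf b\in[j,J_h]^{\mathbb N}$, put $x_0=j$,
$x_t=dx_{t-1}+\delta b_t$, and
\[
 \Phi(\mathbf b):=\sum_{t\ge1}\beta^{t-1}\bigl[(1-\lambda)P(x_t)-\delta C(b_t)\bigr].
\]
This function is continuous on a compact set, so it has a maximizer. Its partial derivatives are
$\partial\Phi/\partial b_t=\delta\beta^{t-1}[V_t(\mathbf x)-Q(b_t)]$. Since $H(V_t)\in[j,J_h]$, a maximizer
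satisfies $b_t=H(V_t)$ for all $t$. It therefore generates a path that stays weakly above $j$.

The constant inflow $j$ gives $\Phi=0$. Under the constant inflow $J_h$, the mean of $x_t$ with weights
$(1-\beta)\beta^{t-1}$ is $j+\theta(J_h-j)$. Since $P$ is convex, Jensen's inequality gives
\[
 (1-\beta)\Phi\ge(1-\lambda)P\bigl(j+\theta(J_h-j)\bigr)-\delta C(J_h).
\]
The right side is $\delta$ times the integral in the statement. So the maximizing path is not constant, and
$g(j)>j$ by Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{lemma}[Finite subsolutions]\label{lem:finite}
Let $J_h$ be transverse, $j'\in\A_h(\lambda)$, and $j'<j<J_h$. For every $\lambda'$ close enough to $\lambda$
there is a $\lambda'$-subsolution from $j$ that stays below $J_h$ and is eventually constant at a level in
$(c,J_h)$.
\end{lemma}

\begin{proof}
Since $\Psi'(J_h)<1$, there is an interval $I=[J_h-\eta,J_h]\subset(c,1]$ such that the Lipschitz constants of
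$R$ on $I$ and of $H$ on $R(I)$ have product below one. Let $\mathbf x$ be the greatest path from $j'$, and
choose $T\ge1$ with $x_T\in I$. The right side of \eqref{eq:law} defines a sup-norm contraction on the
$I$-valued sequences that start at $x_T$. At $\lambda$ its fixed point is $(x_{T+t})_{t\ge0}$.

Let $\mathbf y^{n,\lambda'}$ be the $n$th iterate of this map at $\lambda'$, starting from the constant
sequence $x_T$. The constant sequence is a subsolution, so every iterate is one. The $n$th iterate stays in
$[x_T,J_h)$, is constant from date $n$ on, and depends continuously on $\lambda'$. Define
\[
 z_t=x_t+(d/2)^t(j-j')\quad(t<T),\qquad z_{T+t}=y_t^{n,\lambda'}\quad(t\ge0).
\]
Then $z_0=j$. Also $z_t<J_h$, because $x_t\le J_h-d^t(J_h-j')$. For $1\le t\le T$,
\[
 z_t-dz_{t-1}<x_t-dx_{t-1}=\delta H\bigl(V_t^\lambda(\mathbf x)\bigr),
\]
with a gap that does not depend on $n$ or $\lambda'$. Taking $n$ large and then $\lambda'$ near $\lambda$
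makes $V_t^{\lambda'}(\mathbf z)$ at least $V_t^\lambda(\mathbf x)$ minus an arbitrarily small amount at these
finitely many dates. Then $\mathbf z$ is a $\lambda'$-subsolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda_0$ be the infimum of $\{\lambda\in(0,1):j\in\A_h(\lambda)\}\cup\{1\}$. By
Lemma~\ref{lem:basic}(d), recovery is possible above $\lambda_0$ and impossible below it. We show that both
sides of \eqref{eq:minmax} equal $\lambda_0$. Plans exist, for instance the one with $v_t\equiv R(J_h)$, and
barriers clearly exist. So both sides lie in $[0,1]$.

\emph{Step 1: plans.} If $j\in\A_h(\lambda)$, the greatest path is a plan with $v_t=V_t$, and all its ratios
equal $\lambda$. Conversely, suppose a plan has all ratios at most $\lambda\in(0,1)$. Then
$v_t\le(1-\lambda)R(x_t)+\lambda v_{t+1}$ for all $t\ge1$, including dates with a zero denominator. The $v_t$
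are bounded, so iterating gives $v_t\le V_t(\mathbf x)$. The plan is a subsolution, and $j\in\A_h(\lambda)$.
The left side of \eqref{eq:minmax} is therefore $\lambda_0$.

\emph{Step 2: a barrier prevents recovery.} Suppose a barrier $W$ has all ratios at least $\lambda\in(0,1)$.
Then
\begin{equation}\label{eq:barrier}
 W(x)\ge(1-\lambda)R(x)+\lambda W(y)\qquad\text{for every step }(x,y),
\end{equation}
including steps with a zero denominator. Suppose some path increases strictly from $j$ to $J_h$. For large $t$
we have $V_t\le R(J_h)=W(x_t)$. If $V_{t+1}\le W(x_{t+1})$, then $(x_t,x_{t+1})$ is a step, and
\eqref{eq:barrier} gives $V_t\le W(x_t)$. By backward induction $V_0\le W(j)=R(j)$. But $V_0>R(j)$ by
\eqref{eq:V}, since $R(J_h)>R(j)$. Hence $j\notin\A_h(\lambda)$, and the right side of \eqref{eq:minmax} is at
most $\lambda_0$.

\emph{Step 3: barriers approach the threshold.} Let $0<\lambda<\lambda_0$. Choose
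$\lambda'\in(\lambda,\lambda_0)$ and take $\widetilde R$ from Lemma~\ref{lem:flat}. Let $\widetilde\A$ and
$\widetilde V$ be the set $\A_h$ and the function $\Vb$ of the economy $(\widetilde R,\lambda)$. On $[j,J_h]$
define $W=\widetilde V$ on $\widetilde\A$ and $W=R$ off $\widetilde\A$.

The set $\widetilde\A$ is an upper set that omits $j$, and $\widetilde V\ge\widetilde R\ge R$ on
$\widetilde\A\cap[j,J_h]$. So $W$ is nondecreasing, $W\ge R$, and $W(j)=R(j)$. It equals $R(J_h)$ near $J_h$
because $\widetilde R$ does. Thus $W$ is a barrier.

Let $(x,y)$ be a step. If $y\notin\widetilde\A$, then $y\in[J_\ell,c]$ and $dx+\delta H(W(y))=dx+\delta\Psi(y)<y$,
which is impossible. So $y\in\widetilde\A$. Placing $x$ in front of the greatest path from $y$ gives a
subsolution of the modified economy. Hence $x\in\widetilde\A$ and
$W(x)\ge(1-\lambda)\widetilde R(x)+\lambda W(y)$. This implies \eqref{eq:barrier}, so all ratios are at least
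$\lambda$. Part~(i) follows.

\emph{Step 4: critical patience.} By Theorem~\ref{thm:class}(i), $J_-<c$ if and only if $c\in\A_h$. As
$\beta\to1$ we have $\theta\to1$, and the integral in Lemma~\ref{lem:area} at $j=c$ tends to
$\int_c^{J_h}(R-Q)>0$. So $c\in\A_h$ for some $\beta<1$, and $\beta^\uparrow<1$.

Now let $J_h$ be transverse and $c\in\A_h(\lambda)$. Lemmas~\ref{lem:basic}(c) and~\ref{lem:finite} give
$c\in\A_h(\lambda')$ for some $\lambda'<\lambda$. Hence $\lambda>\Lambda(c)$, which settles the case of
equality. The statement about $\B$ follows from Theorem~\ref{thm:class}(ii).

\emph{Step 5: the cutoff.} Let $M\in(c,J_h)$. By \eqref{eq:back}, once $X_n$ leaves $[0,1]$ it stays outside on
the same side. If $X_n\in[0,1]$, the sequence $(X_n,\dots,X_1,M,M,\dots)$ has values $U_n,\dots,U_0,U_0,\dots$.
It satisfies \eqref{eq:law} up to date $n$, and it is a subsolution afterwards because $\Psi(M)>M$. So
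$X_n\in\A_h$. If $X_n$ is the first negative term, replacing it by $0$ gives a subsolution, and $J_-=0$. Thus
$J_-$ is at most the expression in~(iii).

Conversely, let $j\in(J_-,J_h)$. Lemma~\ref{lem:finite} gives a subsolution $\mathbf z$ from $j$ that is
constant from some date $N\ge1$. Consider \eqref{eq:law} for the unknowns $(y_1,\dots,y_N)\in[0,J_h]^N$, with
$y_0=j$ and $y_t=y_N$ for $t>N$. This is a fixed-point problem for an isotone self-map, and $\mathbf z$ lies
below its own image. So there is a solution $\mathbf y\ge\mathbf z$. It has $y_N\in(c,J_h)$ and $V_N=R(y_N)$.
Read backward, it is the recursion \eqref{eq:back} from $M=y_N$. Hence $j=X_N(M)$. Let $j\downarrow J_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patience}]
(i) The first claim is Lemma~\ref{lem:basic}(d) and its mirror image. If $J_\ell<J_-<c$, then $J_-\in\A_h$ by
Theorem~\ref{thm:class}(i), and its greatest path is strictly increasing. If $R$ is strictly increasing, a
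larger $\beta$ strictly raises $V_1$ along this path and lowers no other value, by \eqref{eq:V}. The sequence
then remains a subsolution when $x_0$ is lowered slightly.

(ii) Suppose the integral is positive. For $\beta$ near one, Lemma~\ref{lem:area} gives $g(J_\ell)>J_\ell$ and
$g(c)>c$. The greatest path from $J_\ell$ then has limit at least $c$, and $J_-<c$. So the path enters $\A_h$,
and $J_\ell\in\A_h$. By Theorem~\ref{thm:class}(i), $\A_h=[0,1]$. The other case is the mirror image.
\end{proof}

\section{Proofs of the slope results}\label{app:slope}

Define
\[
 \Gamma(z):=z-\frac{\lambda dz}{1-z}\qquad(0\le z<1).
\]
This function is strictly concave. It is maximized at $\bar z:=1-d\sqrt\beta$, where it equals
$\bar z^2=\delta(1-\lambda)m^*$.

\begin{lemma}\label{lem:riccati}
Let $R$ and $H$ have finite right derivatives $r_0$ at $c$ and $h_0$ at $R(c)$, and put $m=r_0h_0$. Set
\[
 z(u):=\delta h_0\,\frac{\Vb(c+u)-R(c)}{u},\qquad z_*:=\liminf_{u\downarrow0}z(u).
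\]
If $c\notin\A_h$, then $0<z_*<1$ and $\Gamma(z_*)\ge\delta(1-\lambda)m$.
\end{lemma}

\begin{proof}
The sign pattern gives $m\ge1$. Since $\Vb\ge R$ on $(c,J_h)$, we have $z_*\ge\delta m>0$. Put $y=g(c+u)-c>u$.
Since $g(c)=c$ and $g$ is right-continuous, $y\to0$ as $u\downarrow0$. The law of motion reads
$y-du=\delta[H(\Vb(c+y))-c]$. So $\Vb(c+y)\to R(c)$, and
\[
 1-du/y=z(y)(1+o(1)).
\]
It follows that $z_*\le1$ and $\limsup du/y\le1-z_*$. The value recursion reads
\[
 z(u)=\delta(1-\lambda)m+o(1)+\lambda z(y)\,y/u .
\]
If $z_*=1$, then $y/u\to\infty$ and hence $z(u)\to\infty$, a contradiction. So $z_*<1$, and taking lower limits
gives $z_*\ge\delta(1-\lambda)m+\lambda dz_*/(1-z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
(i) If $c\notin\A_h$, Lemma~\ref{lem:riccati} gives $\delta(1-\lambda)m\le\Gamma(\bar z)$, that is,
$m\le m^*$. Under the second hypothesis, $J\le dc+\delta\Psi(J)$ and $\Psi(J)>J$. So $(c,J,J,\dots)$ is a
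subsolution.

(ii) Write the greatest path from $c$ as $c+u_t$, with $u_0=0$ and $0\le u_t\le J_h-c$. Jensen's inequality for
$R^{\mathrm{cav}}$ and the hypothesis give
\[
 u_t\le du_{t-1}+\bar z^2\sum_{n\ge0}\lambda^nu_{t+n}\qquad(t\ge1).
\]
Multiply by $\beta^{t/2}$ and sum over $t\ge1$. Let $S=\sum_{t\ge1}\beta^{t/2}u_t$ and
$s=d\sqrt\beta=\lambda/\sqrt\beta=1-\bar z$. Then
\[
 S\le sS+(1-s)^2\sum_{k\ge1}\beta^{k/2}u_k\,\frac{1-s^k}{1-s}.
\]
The right side is strictly less than $S$ unless $S=0$. So the path is constant.

For the last claim, concavity gives $R^{\mathrm{cav}}=R$ and $\Psi(J)-c\le m_i(J-c)$ on $[c,J_h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Theorem~\ref{thm:slope}(i) and its mirror image show that \eqref{eq:static} is sufficient. For the remaining
claims we prescribe $Q$ on $[J_\ell,J_h]$, extend it to an increasing $C^1$ diffeomorphism from $(0,1)$ onto
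$\mathbb R$, and set $R=Q\circ\Psi$. Each choice of $Q$ will be odd about $c$ and will depend on a large number
$N$. It therefore suffices to treat $\A_h$ for all large $N$. Write $\psi(u)=\Psi(c+u)-c$.

\emph{Step 1: a representation with an open band.} Let $Q(c+s)=\sinh(Ns)$. Fix $c<M<b<\Psi(M)$ with $M<J_h$.
The sequence $x_0=c$, $x_{t+1}=\min\{M,dx_t+\delta b\}$ reaches $M$ at a date $T$ that does not depend on $N$.
Since $R\ge0$ along it, for large $N$ and all $t$ we have
\[
 V_t\ge\lambda^T\sinh\bigl(N(\Psi(M)-c)\bigr)\ge\sinh\bigl(N(b-c)\bigr)=Q(b).
\]
The sequence is thus a subsolution, which proves~(ii).

\emph{Step 2: a representation with a closed band.} Suppose \eqref{eq:static} fails. Let
$Q(c+s)=\operatorname{sgn}(s)(1-e^{-N|s|})$. Suppose a path $c+u_t$ increases strictly from $c$ to $J_h$, and
put $b_t=H(V_t)-c$. Then
\[
 u_{t+1}=du_t+\delta b_{t+1},\qquad b_t=F\bigl(\psi(u_t),b_{t+1}\bigr),
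\]
where
\[
 F(a,b):=a+\frac{\varphi(N(b-a))}{N},\qquad\varphi(s):=-\log(1-\lambda+\lambda e^{-s}).
\]
The function $F$ is increasing in both arguments, and $\varphi\le K:=-\log(1-\lambda)$. We have $\varphi(0)=0$,
$\varphi'(0)=\lambda$, and $\varphi''<0$. So there is $k>0$ with
$\varphi(s)\le\lambda s-k\min\{s,s^2\}$ for $s\ge0$.

Put $B=\bar z/\delta$ and $\mu=d/(1-\bar z)=\beta^{-1/2}$. Direct substitution gives
\[
 m^*<B<\mu B,\qquad(1-\lambda)m^*+\lambda\mu B=B .
\]
Let $\gamma=(B-m^*)/2$. Since \eqref{eq:static} fails and $\delta m^*<1$, there are $A,\eta>0$ such that, on
$[0,J_h-c]$,
\[
 \psi(u)\le m^*u+Au^2,\qquad u-\delta\psi(u)\ge\eta u .
\]
Fix $\epsilon\in(0,J_h-c)$ with $A\epsilon\le\min\{\gamma,k\gamma\}$. Take $N$ so large that $kN\gamma^2\ge A$
and $K/N\le\min\{1,\gamma\}\eta\epsilon/2$. For $0\le u\le\epsilon$ we have
$\mu Bu-(m^*u+Au^2)\ge\gamma u$, and therefore
\begin{equation}\label{eq:mean}
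 F\bigl(\psi(u),\mu Bu\bigr)\le F\bigl(m^*u+Au^2,\mu Bu\bigr)\le Bu+Au^2-k\min\{\gamma u,N\gamma^2u^2\}\le Bu .
\end{equation}

Let $T$ be the last date with $u_T\le\epsilon$. From $b_{T+1}\le\psi(u_{T+1})+K/N$ we obtain
$\eta\epsilon\le\eta u_{T+1}\le du_T+K/N$. So $u_T\ge\eta\epsilon/2$, and in particular $T\ge1$. Then
\[
 b_T\le(m^*+\gamma)u_T+K/N\le Bu_T .
\]
For $t<T$, the bound $b_{t+1}\le Bu_{t+1}$ implies $u_{t+1}\le\mu u_t$. Hence $b_{t+1}\le\mu Bu_t$, and
$b_t\le Bu_t$ by \eqref{eq:mean}. Backward induction ends with $u_1\le\mu u_0=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
We drop the index $n$ except on $\xi_n$. Put $\epsilon=J_h-c\to0$ and $m=m_i$, and write $x=c+\epsilon s$ with
$s\in[0,1]$. All error terms are uniform in $s$ and $n$.

\emph{Step 1: the static gap.} The function $R-Q$ vanishes at the three cultures. So
\[
 (R-Q)(x)=k(x)(x-J_\ell)(x-c)(J_h-x),
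\]
where $-k$ is a third divided difference. By $C^4$ convergence, $k$ is uniformly Lipschitz and tends to a
positive constant. Since $(R-Q)'(c)=Q'(c)(m-1)$, the quantity $m-1$ has exact order $\epsilon^2$, and
\begin{equation}\label{eq:gap}
 (R-Q)(x)=Q'(c)(m-1)\,\epsilon s(1-s)\bigl[1+\xi_ns+O(\epsilon s)\bigr].
\end{equation}
Let $\omega=\delta\sqrt{(m-1)/d}$, which has exact order $\epsilon$. By \eqref{eq:betaF},
$1-\beta^F\sim2\omega$. We consider only $\beta$ with $1-\beta=O(\epsilon)$. Then
\[
 \rho:=\delta(1-\lambda)(m-1)/d\sim\omega^2 ,
\]
and $\beta=\beta^F$ is equivalent to $\rho=(1-\sqrt\beta)^2$.

\emph{Step 2: a trial law of motion.} Take $a>0$ of exact order $\epsilon$ and a constant $e\in[1,2]$. On
$[c,c+e\epsilon]$ define
\[
 \Delta(c+\epsilon s)=a\epsilon s(1-s/e),\qquad\pi(y)=y-\Delta(y),\qquad W(y)=Q\bigl(y+d\Delta(y)/\delta\bigr).
\]
For large $n$, $\pi$ is an increasing bijection of this interval and $W$ is increasing. By construction,
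$y=d\pi(y)+\delta H(W(y))$. For $x\in[c,J_h]$, let $y=\pi^{-1}(x)$ and
\[
 E(x):=W(x)-\lambda W(y)-(1-\lambda)R(x).
\]
Since $y-x=\Delta(y)=O(\epsilon^2s)$ and $\Delta$ is quadratic,
\[
 \Delta(x)=\Delta(y)\bigl[1-a+2as/e+O(\epsilon^2s)\bigr].
\]
Also $W(y)=Q(x+\Delta(y)/\delta)$. Expanding $Q$ at $x$ gives
\[
 E(x)=\frac d\delta Q'(x)\bigl[\Delta(x)-\beta\Delta(y)\bigr]+O\bigl(\Delta(y)^2\bigr)-(1-\lambda)(R-Q)(x).
\]
We have $E(c)=0$. For $s>0$, use \eqref{eq:gap} and $Q'(x)=Q'(c)(1+O(\epsilon s))$ to obtain
\begin{equation}\label{eq:E}
 \frac{\delta E(x)}{dQ'(c)\epsilon s}
 =\Bigl(1-\frac se\Bigr)\frac a{1-a}\Bigl[1-\beta-a+\frac{2as}e+O(\epsilon^2s)\Bigr]
 -(1-s)\rho\bigl[1+\xi_ns+O(\epsilon s)\bigr].
\end{equation}

\emph{Step 3: if $e>1$ and $E\ge0$, then $c\notin\A_h$.} From $E\ge0$ and $W(y)\ge W(x)$ we get $W\ge R$ on
$[c,J_h]$. Also $W(c)=R(c)$ and $W(J_h)>Q(J_h)=R(J_h)$. So $W_0=\min\{W,R(J_h)\}$ is a barrier at $c$. If
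$(x,y')$ is a step of $W_0$, then $\pi(y')\le x$, so $y'\le\pi^{-1}(x)$. Hence both $W(x)$ and $R(J_h)$ are at
least $(1-\lambda)R(x)+\lambda W_0(y')$. This is \eqref{eq:barrier}, and Step~2 of the proof of
Theorem~\ref{thm:main} applies.

\emph{Step 4: the case $\xi<2$.} Take $\beta=\beta^F$, $a=1-\sqrt\beta$, and $1<e<\min\{2,2/\xi\}$. Then
$\rho=a^2$, and the right side of \eqref{eq:E} is $\rho$ times
\[
 (1-s/e)\Bigl[1+\frac{2s}{e\sqrt\beta}+O(\epsilon s)\Bigr]-(1-s)\bigl[1+\xi_ns+O(\epsilon s)\bigr].
\]
This is nonnegative for large $n$. By Step~3, $J_-=c$ at $\beta^F$. By Theorem~\ref{thm:slope}(i), $J_-<c$
above $\beta^F$. So $\beta^\uparrow=\beta^F$.

\emph{Step 5: the case $\xi\ge2$.} Put $A=\sqrt{\xi/2}\ge1$ and $\sigma^*=A+1/A$. Take $a=A\omega$ and
$1-\beta=\sigma\omega$ for a constant $\sigma>0$. The right side of \eqref{eq:E} is $\omega^2$ times
\[
 (1-s/e)\bigl[A(\sigma-A)+\xi s/e+o(1)\bigr]-(1-s)\bigl[1+\xi s+o(1)\bigr].
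\]
If $\sigma>\sigma^*$, then $A(\sigma-A)>1$. Choose $e>1$ with $\xi(1-1/e)<A(\sigma-A)-1$. Then $E\ge0$ for
large $n$, and $c\notin\A_h$ by Step~3.

If $\sigma<\sigma^*$, then $A(\sigma-A)<1$. Take $e=1$, so that $E\le0$ for large $n$. From any
$x_0\in(c,J_h)$, the orbit $x_{t+1}=\pi^{-1}(x_t)$ then satisfies $W(x_t)\le V_t(\mathbf x)$ and is a
subsolution. Hence $\Vb\ge W$ on $(c,J_h)$, which gives $z_*\ge\delta+da$ in Lemma~\ref{lem:riccati}. Since
$\sigma<2A$, we have $a>1-\sqrt\beta$ for large $n$, that is, $\delta+da>\bar z$. Suppose $c\notin\A_h$. As
$\Gamma$ decreases beyond $\bar z$, the lemma gives
\[
 0\le\Gamma(\delta+da)-\delta(1-\lambda)m=d\Bigl[\frac{a(1-\beta-a)}{1-a}-\rho\Bigr]
 =d\omega^2\bigl[A(\sigma-A)-1+o(1)\bigr].
\]
This fails for large $n$, so $c\in\A_h$. Together the two cases give $1-\beta^\uparrow\sim\sigma^*\omega$, and
$\sigma^*/2=(2+\xi)/(2\sqrt{2\xi})$.

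Finally, reflection preserves the hypotheses and replaces $\xi$ by $1/\xi$. For large $n$ we have $m<1/\delta$,
so the upper bound in \eqref{eq:focus} holds for every $\beta$. The focus condition is then the inequality
$\beta>\beta^F$. The last claim follows, since $(2+\xi)/(2\sqrt{2\xi})>1$ for $\xi>2$.
\end{proof}

\section{Proof of the convergence result}\label{app:conv}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Fix a path. Put $b_t=H(V_t)$, $R_t=R(x_t)$, $\Delta_t=x_t-x_{t-1}$, $D_t=V_t-V_{t-1}$, and $S_t=D_{t+1}-D_t$.
Write $F_t\succeq G_t$ if the partial sums of $F_t-G_t$ over $t\ge2$ are bounded below. All sequences are
bounded, so we may shift indices and discard telescoping terms.

Let $P'=R$ and $C'=Q$. The function $R$ is nondecreasing with slope at most $L_R$, and $Q$ has slope at least
$1/L_H$. Therefore
\[
 P(y)-P(x)\ge R(x)(y-x)+\frac{(R(y)-R(x))^2}{2L_R},\qquad
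 C(y)-C(x)\ge Q(x)(y-x)+\frac{(y-x)^2}{2L_H}.
\]
Since $V_t=Q(b_t)$ and $b_t=x_t+d\Delta_t/\delta$, these give
\begin{gather*}
 -R_t\Delta_{t+1}\succeq\frac{(R_t-R_{t-1})^2}{2L_R},\qquad
 V_t(b_t-b_{t-1})\succeq\frac{(b_t-b_{t-1})^2}{2L_H},\\
 V_t\Delta_t=\bigl[Q(b_t)-Q(x_t)\bigr]\Delta_t+Q(x_t)\Delta_t\succeq\frac{1+d}{2\delta L_H}\Delta_t^2 .
\end{gather*}
Add these three relations with weights $1-\lambda$, $\delta/d$, and $\varepsilon$. We use the identities
\[
 (1-\lambda)R_t=V_t-\lambda V_{t+1},\qquad\delta(b_t-b_{t-1})=\Delta_t-d\Delta_{t-1}.
\]
After shifting indices, the left side becomes
\[
 \bigl[(\lambda V_t-V_{t-1})+(V_t/d-V_{t+1})+\varepsilon V_t\bigr]\Delta_t=-S_t\Delta_t .
\]
On the right side, the first identity gives
\[
 (1-\lambda)^2(R_t-R_{t-1})^2=(D_t-\lambda D_{t+1})^2
 =\lambda S_t^2+(1-\lambda)(D_t^2-\lambda D_{t+1}^2)\succeq\lambda S_t^2 .
\]
The second gives $\Delta_t^2\le d\Delta_{t-1}^2+\delta(b_t-b_{t-1})^2$, and so $(b_t-b_{t-1})^2\succeq\Delta_t^2$.
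Hence
\[
 -S_t\Delta_t\succeq\frac{\lambda}{2(1-\lambda)L_R}S_t^2
 +\frac1{2L_H}\Bigl[\frac\delta d+\varepsilon\frac{1+d}\delta\Bigr]\Delta_t^2 .
\]
On the other hand,
\[
 -S_t\Delta_t\le\frac{\lambda}{2(1-\lambda)L_R}S_t^2+\frac{(1-\lambda)L_R}{2\lambda}\Delta_t^2 .
\]
By \eqref{eq:gain}, these two bounds force $\sum_t\Delta_t^2<\infty$.

Thus $\Delta_t\to0$. It follows that $b_t-x_t\to0$ and, by \eqref{eq:V}, that $V_t-R(x_t)\to0$. Every limit
point of the path is therefore a culture. The limit points form an interval, because $\Delta_t\to0$, and there
are only three cultures. So the path converges.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Banerjee and Wang(2026)]{BW}
Banerjee, S., and J. Wang (2026). The reverse big push: Generative AI and self-fulfilling automation.
arXiv:2608.25602.

\bibitem[El Smaily and Ou(2020)]{EO}
El Smaily, M., and C. Ou (2020). Speed selection for reaction diffusion equations in heterogeneous
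environments. arXiv:2001.05696.

\bibitem[Fukao and Benabou(1993)]{FB}
Fukao, K., and R. Benabou (1993). History versus expectations: A comment. \emph{Quarterly Journal of
Economics} 108, 535--542.

\bibitem[Galindo-Silva(2026)]{GS}
Galindo-Silva, H. (2026). Conformity traps and the formation of independent judgment. arXiv:2608.18981.

\bibitem[Hadeler and Rothe(1975)]{HR}
Hadeler, K. P., and F. Rothe (1975). Travelling fronts in nonlinear diffusion equations. \emph{Journal of
Mathematical Biology} 2, 251--263.

\bibitem[Hofbauer and Sorger(1999)]{HS}
Hofbauer, J., and G. Sorger (1999). Perfect foresight and equilibrium selection in symmetric potential games.
\emph{Journal of Economic Theory} 85, 1--23.

\bibitem[H\"ofer(2026)]{Hofer}
H\"ofer, F. (2026). Convergence of potential mean-field games via Lyapunov methods. arXiv:2604.17639.

\bibitem[Kiseleva and Wagener(2015)]{KW}
Kiseleva, T., and F. Wagener (2015). Bifurcations of optimal vector fields. \emph{Mathematics of Operations
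Research} 40, 24--55.

\bibitem[Kolmogorov et~al.(1937)]{KPP}
Kolmogorov, A. N., I. G. Petrovskii, and N. S. Piskunov (1937). \'Etude de l'\'equation de la diffusion avec
croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bulletin de
l'Universit\'e d'\'Etat \`a Moscou} A1, 1--25.

\bibitem[Krugman(1991)]{Krugman}
Krugman, P. (1991). History versus expectations. \emph{Quarterly Journal of Economics} 106, 651--667.

\bibitem[Lucia et~al.(2004)]{LMN}
Lucia, M., C. B. Muratov, and M. Novaga (2004). Linear vs.\ nonlinear selection for the propagation speed of
the solutions of scalar reaction-diffusion equations invading an unstable equilibrium. \emph{Communications on
Pure and Applied Mathematics} 57, 616--636.

\bibitem[Matsui and Matsuyama(1995)]{MM}
Matsui, A., and K. Matsuyama (1995). An approach to equilibrium selection. \emph{Journal of Economic Theory}
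65, 415--434.

\bibitem[Matsuyama(1991)]{Matsuyama}
Matsuyama, K. (1991). Increasing returns, industrialization, and indeterminacy of equilibrium. \emph{Quarterly
Journal of Economics} 106, 617--650.

\bibitem[Moghayer and Wagener(2009)]{MW}
Moghayer, S., and F. Wagener (2009). Genesis of indifference thresholds and infinitely many indifference points
in discrete time infinite horizon optimisation problems. CeNDEF Working Paper 09-14, University of Amsterdam.

\bibitem[Oyama(2009)]{Oyama}
Oyama, D. (2009). History versus expectations in economic geography reconsidered. \emph{Journal of Economic
Dynamics and Control} 33, 394--408.

\bibitem[Oyama et~al.(2008)]{OTH}
Oyama, D., S. Takahashi, and J. Hofbauer (2008). Monotone methods for equilibrium selection under perfect
foresight dynamics. \emph{Theoretical Economics} 3, 155--192.

\bibitem[Wagener(2003)]{Wagener}
Wagener, F. (2003). Skiba points and heteroclinic bifurcations, with applications to the shallow lake system.
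\emph{Journal of Economic Dynamics and Control} 27, 1533--1561.

\bibitem[Zames and Falb(1968)]{ZF}
Zames, G., and P. L. Falb (1968). Stability conditions for systems with monotone and slope-restricted
nonlinearities. \emph{SIAM Journal on Control} 6, 89--108.

\end{thebibliography}
\end{document}
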